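\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Rept}{Re}
\DeclareMathOperator{\Impt}{Im}
\DeclareMathOperator{\supp}{supp}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\Expec}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\,\mathrm{d}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Local limit theorems for planar isometries]
{A short proof of the local limit theorems for random planar isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y_N$ be the image of the origin under a product of $N$ independent
isometries of the plane with a common finitely supported law. Drogin and
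Hern\'andez proved that, when the rotations involve a Diophantine angle,
$Y_N$ obeys a local central limit theorem at all scales above
$\exp(-c(\log N)^2)$. We give a short and elementary proof. Exchanging two
consecutive steps produces cancellation in the characteristic function,
and this reduces the problem to a hitting estimate for a walk on $\bbZ$.
The same argument gives their two theorems on angles with rational cosine,
with no logarithmic losses and no use of Baker's theorem. One further
lemma improves the scale in the Diophantine case to a stretched
exponential.
\end{abstract}
\maketitle

\section{Introduction}

Let $\mu$ be a finitely supported probability measure on the orientation
preserving isometries $g(x)=e^{i\theta(g)}x+g(0)$ of $\bbR^2=\bbC$. We
study the law, at very small scales, of
\[
Y_N:=(g_1g_2\cdots g_N)(0),
\]
where $g_1,g_2,\dots$ are independent with law $\mu$.

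In every result below $\supp\mu$ contains a nontrivial rotation. Then
$\Expec e^{i\theta(g_1)}\neq1$, so exactly one point $x_*$ satisfies
$\Expec g_1(x_*)=x_*$. We put
\[
\sigma^2:=\tfrac12\Expec|g_1(x_*)-x_*|^2 .
\]
For a centered measure, meaning that $\Expec g_1(0)=0$, we have $x_*=0$
and $\sigma^2=\frac12\Expec|Y_1|^2$. Let $Z$ be a standard Gaussian vector
in $\bbR^2$. By a \emph{local central limit theorem (LCLT) to scale
$\delta_N$} we mean the bound
\begin{equation}\label{eq:LCLT}
\bigl|\Prob(Y_N\in B_r(x_0))-\Prob(\sigma\sqrt N Z\in B_r(x_0))\bigr|
\le CN^{-3/2}r^2
\end{equation}
for all $N\ge1$, $x_0\in\bbR^2$ and $r>\delta_N$, with $C$ depending only
on $\mu$.

\emph{We assume throughout that the elements of $\supp\mu$ have no common
fixed point}, or equivalently that $\sigma>0$. This costs nothing for
centered measures: if $\sigma=0$, then $Y_N=0$ and \eqref{eq:LCLT} is
trivial.

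Call an angle $\theta$ \emph{$m$-Diophantine} if
$|\theta-2\pi p/q|\ge q^{-m}$ for all integers $p$ and all large integers
$q$. Our purpose is to give a simple proof of the following theorem of
Drogin and Hern\'andez \cite[Theorem 1.1]{DH}, who state it for centered
measures.\footnote{In \cite{DH} the formula for $\sigma^2$ is printed with
$Y_0$ in place of $Y_1$. Centering is not listed among the hypotheses of
\cite[Theorem 1.2]{DH}, but it is used in the proof. Our definition of
$\sigma$ covers uncentered measures as well. For these a common fixed
point has to be excluded, since it confines $Y_N$ to a circle.}

\begin{theorem}\label{thm:dio}
Let $\theta$ be $m$-Diophantine for some $m>0$. Assume that either
\begin{enumerate}
\item $\theta=\theta(g'g^{-1})$ for some $g,g'\in\supp\mu$, or
\item $\theta(g)=\theta$ for every $g\in\supp\mu$.
\end{enumerate}
Then an LCLT holds to scale $\exp(-c(\log N)^2)$, for some $c>0$.
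\end{theorem}

The other two theorems of \cite{DH} concern angles with rational cosine.
They come out of the same proof, in a sharper form.

\begin{theorem}\label{thm:sym}
Assume that $\mu$ is invariant under $g\mapsto g^{-1}$ and that
$\cos\theta(g)\in\bbQ\setminus\frac12\bbZ$ for some $g\in\supp\mu$. Then
an LCLT holds to scale $\exp(-cN^{1/3})$, for some $c>0$.
\end{theorem}

\begin{theorem}\label{thm:asym}
Let $\cos\theta\in\bbQ\setminus\frac12\bbZ$. Assume that $\theta(g_1)$
takes values in $\{\theta,0,-\theta\}$, and that $\theta$ and $-\theta$
have different probabilities. Then an LCLT holds to scale
$\exp(-cN^{1/2})$, for some $c>0$.
\end{theorem}

The corresponding scales in \cite{DH} are $\exp(-cN^{1/3}/(\log N)^2)$ and
$\exp(-cN^{1/2}/\log N)$. The second is obtained there for two families of
measures, Littlewood polynomials and asymmetric wreath products, and both
satisfy the hypothesis of Theorem~\ref{thm:asym}.

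Finally, changing one lemma in the proof of Theorem~\ref{thm:dio} gives a
much finer scale. This result appears to be new. We have not tried to
optimize the exponent.

\begin{theorem}\label{thm:fine}
Under the hypotheses of Theorem~\ref{thm:dio}, an LCLT holds to scale
$\exp(-cN^{1/(24m+40)})$, for some $c>0$.
\end{theorem}

\subsection{Commentary on the proof}
Take $g,h\in\supp\mu$ which do not commute. The words $gh$ and $hg$ are
equally likely, and they differ by a translation, which we may scale to be
$1$. If one of these words follows time $k$, then replacing it by the other
moves $Y_N$ by $\pm\Omega_k$, where $\Omega_k\in\bbC$ is the rotation part
of $g_1\cdots g_k$. So there is cancellation in the characteristic function
at frequency $\xi$ whenever $\Rept(\Omega_k\xi)$ is far from an integer.
This is Lemma~\ref{lem:swap}, and we use it at all frequencies.

For small $\xi$ the cancellation occurs within one step. A second order
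Taylor expansion then identifies the Gaussian.

For large $\xi$, let $z=e^{i\theta}$. A few lines of arithmetic show that
one of the numbers $\Rept(z^j\xi)$, $0\le j\le n$, is far from an integer,
where $n$ depends only on $|\xi|$. The rotations $\Omega_k$ find such a
point in about $n^2$ steps, or in about $n$ steps if they drift. This
accounts for the exponents $1/3$ and $1/2$.

The proofs in \cite{DH} treat low frequencies by martingale concentration.
At high frequencies they use an $L^2$ spectral gap, short words
representing translations, and nets of polynomial values, with separate
arguments for case (2) of Theorem~\ref{thm:dio} and for
Theorem~\ref{thm:asym}. For rational cosines they also use resultants and
Baker's theorem. We need none of these tools.

\subsection{Related works}
The closest work is \cite{DH}. We keep its Fourier analytic framework and
two of its arithmetic ideas. The first is to test the sequence
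$\Rept(z^j\xi)$ against an integer polynomial such as $(x^q-1)^k$, as in
\eqref{eq:test} and Lemma~\ref{lem:dio}. Finite differences are used
similarly by Cook and Nguyen \cite[Section 9]{CN}. The second is the
divisibility argument in Lemma~\ref{lem:rat}, which comes from
\cite[Section 6]{DH}. Our change there is to follow two consecutive terms
instead of one, which removes the need for Baker's theorem.

Averaging operators like the operator $T$ below go back to Ka\v zdan
\cite{Kaz} and Guivarc'h \cite{Gui}. Tutubalin \cite{Tut} and Varj\'u
\cite{Var} expand them at low frequencies to obtain Gaussian
approximations. Our version of this step uses an explicit corrector, a
standard device in the spirit of Gordin \cite{Gor}. For fine scale results
in dimension three and higher, see \cite{Var,LV}.

Rearranging the steps of a walk to create cancellation is the method of
Diaconis and Hough \cite{DiH} for nilpotent groups, developed further by
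B\'enard and Breuillard \cite{BB}. We use its simplest form. The pigeonhole
construction in Lemma~\ref{lem:fine} is the classical one for polynomials
with small coefficients and a zero of high order; see \cite{BP} and
\cite[Theorem 2.7]{BEK}.

\subsection{Notation}
Constants $c,C>0$ depend only on $\mu$, $\theta$ and $m$, and their values
vary. Bounded $N$ can be absorbed into the constant in \eqref{eq:LCLT}, so
we only need that estimate for large $N$. We write
$\omega(g)=e^{i\theta(g)}$, $\omega_k=\omega(g_k)$ and
$\Omega_k=\omega_1\cdots\omega_k$, with $\Omega_0=1$ and $Y_0=0$. Thus
$Y_{k+1}=Y_k+\Omega_kg_{k+1}(0)$. With $e(s)=e^{2\pi is}$, the
characteristic functions of $Y_N$ and $\sigma\sqrt NZ$ are
\[
\varphi_N(\xi):=\Expec\, e(\Rept(\xi Y_N)),\qquad
\psi_N(\xi):=e^{-2\pi^2\sigma^2N|\xi|^2}.
\]
Let $w(\xi)$ be the distance from $\Rept\xi$ to $\bbZ$, so that
$w(\xi\pm\xi')\le w(\xi)+w(\xi')$. For $|\omega|=1$, the identity
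$\Rept(\omega\xi)-\bar\omega\Rept\xi=i(\Impt\omega)\xi$ gives
\begin{equation}\label{eq:two}
|\Impt\omega|\,|\xi|\le|\Rept\xi|+|\Rept(\omega\xi)|.
\end{equation}
If $|\xi|\le\frac12$, the right side equals $w(\xi)+w(\omega\xi)$.

\subsection{Structure of the paper}
Section~\ref{sec:low} contains the exchange argument and the estimate at
low frequencies. Section~\ref{sec:red} reduces the LCLT to an arithmetic
statement, with the help of the standard smoothing lemma in
Appendix~\ref{sec:smooth}. The proof of Theorem~\ref{thm:dio} ends in
Section~\ref{sec:dio-pf}. Theorem~\ref{thm:fine} is proved in
Section~\ref{sec:fine}, and Theorems~\ref{thm:sym} and~\ref{thm:asym} in
Section~\ref{sec:rat}.

\section{Low frequency estimate}\label{sec:low}

In each of our theorems some $g\in\supp\mu$ has $\omega(g)\notin\bbR$.
This $g$ has a unique fixed point. Some $h\in\supp\mu$ moves that point,
and therefore $gh\ne hg$. These two products have the same rotation part,
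so $gh(0)\neq hg(0)$. Multiplying the coordinate $x$ by a nonzero complex
number, we may assume from now on that
\begin{equation}\label{eq:norm}
gh(0)-hg(0)=1 .
\end{equation}
This leaves rotation parts unchanged and multiplies all radii by a
constant, so it affects only the constants in the theorems.

\begin{proposition}\label{prp:low}
We have
$\displaystyle\int_{|\xi|\le1/2}|\varphi_N-\psi_N|\diff\xi\le CN^{-3/2}$.
\end{proposition}

For the proof, define $Tf(\xi):=\Expec[e(\Rept(\xi Y_1))f(\omega_1\xi)]$.
By independence,
\begin{equation}\label{eq:Tk}
T^kf(\xi)=\Expec[e(\Rept(\xi Y_k))f(\Omega_k\xi)],
\end{equation}
and in particular $\varphi_N=T^N1$. We write $\|\cdot\|_R$ for the
supremum norm on the circle $|\xi|=R$ and for the associated operator
norm. Clearly $\|T\|_R\le1$.

\begin{lemma}\label{lem:swap}
Let $R,\eps,p_0>0$ and let $t\ge1$ be an integer. Suppose that
\[
\Prob\bigl(w(\Omega_k\xi)\ge\eps\text{ for some }0\le k\le t\bigr)\ge p_0
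\qquad\text{whenever }|\xi|=R.
\]
Then $\|T^N\|_R\le C\exp(-cp_0\eps^2N/t)$ for all $N\ge0$.
\end{lemma}

\begin{proof}
Let $\|f\|_R\le1$ and $|\xi|=R$. In formula \eqref{eq:Tk} for $T^2f(\xi)$,
the outcomes $(g,h)$ and $(h,g)$ each have probability
$\kappa=\mu(g)\mu(h)$ and involve the same value of $f$. By
\eqref{eq:norm}, their phases differ by the factor $e(\Rept\xi)$. Hence
\begin{equation}\label{eq:swap}
|T^2f(\xi)|\le1-2\kappa+\kappa|1+e(\Rept\xi)|
=1-2\kappa\bigl(1-\cos\pi w(\xi)\bigr)\le1-cw(\xi)^2 .
\end{equation}
The same bound holds for $T^jf=T^2(T^{j-2}f)$, for every $j\ge2$.

Let $\tau$ be the first time $k\le t$ with $w(\Omega_k\xi)\ge\eps$, and let
$\tau=t$ if there is none. The Markov property at time $\tau$ gives
\[
T^{t+2}f(\xi)
=\Expec\bigl[e(\Rept(\xi Y_\tau))\,(T^{t+2-\tau}f)(\Omega_\tau\xi)\bigr].
\]
Since $t+2-\tau\ge2$, this has modulus at most
$1-c\,\Expec\, w(\Omega_\tau\xi)^2\le1-cp_0\eps^2$. So
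$\|T^{t+2}\|_R\le1-cp_0\eps^2$, and we iterate $\lfloor N/(t+2)\rfloor$
times.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:low}]
Let $0<|\xi|=R\le\frac12$. By \eqref{eq:two}, either $w(\xi)\ge cR$ or
$w(\omega(g)\xi)\ge cR$. Lemma~\ref{lem:swap}, with $t=1$ and
$p_0=\mu(g)$, therefore gives
\begin{equation}\label{eq:small}
\|T^k\|_R\le Ce^{-ckR^2}\qquad(k\ge0).
\end{equation}

We next write down an approximate eigenfunction of $T$. Let
$u=g_1(x_*)-x_*$, so that $\Expec u=0$ and $\Expec|u|^2=2\sigma^2$. Since
$\omega(g)^2\ne1$, we have $\Expec\omega_1^2\ne1$ and can define
\[
\beta:=-\frac{\pi^2\,\Expec u^2}{1-\Expec\omega_1^2},\qquad
f(\xi):=e(\Rept(\xi x_*))\bigl(1+\Rept(\beta\xi^2)\bigr).
\]
Taylor's formula and the identity
$2(\Rept(\xi u))^2=R^2|u|^2+\Rept(\xi^2u^2)$ yield
\begin{align*}
e(-\Rept(\xi x_*))\,Tf(\xi)
&=\Expec\bigl[e(\Rept(\xi u))\bigl(1+\Rept(\beta\omega_1^2\xi^2)\bigr)\bigr]\\
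&=1-2\pi^2\sigma^2R^2
+\Rept\bigl((\beta\,\Expec\omega_1^2-\pi^2\Expec u^2)\xi^2\bigr)+O(R^3)\\
&=1-2\pi^2\sigma^2R^2+\Rept(\beta\xi^2)+O(R^3).
\end{align*}
Thus $\|Tf-\lambda f\|_R\le CR^3$, where $\lambda=e^{-2\pi^2\sigma^2R^2}$.
Also $\|f-1\|_R\le CR$. Now apply \eqref{eq:small} to the telescoping
identity
\[
T^N1-\lambda^N=T^N(1-f)+\sum_{k=0}^{N-1}\lambda^{N-1-k}T^k(Tf-\lambda f)
+\lambda^N(f-1).
\]
We obtain $\|\varphi_N-\psi_N\|_R\le C(R+NR^3)e^{-cNR^2}$, and integration
against $R\diff R$ finishes the proof.
\end{proof}

\section{Reduction to an arithmetic statement}\label{sec:red}

Let $z=e^{i\theta}\notin\bbR$. We consider two conditions on the rotation
parts:
\begin{itemize}
\item[(A)] for some $\omega$, both $\Prob(\omega_1=\omega)$ and
$\Prob(\omega_1=\omega z)$ are positive;
\item[(B)] $\omega_1\in\{z,1,\bar z\}$ almost surely, and
$\Prob(\omega_1=z)>\Prob(\omega_1=\bar z)$.
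\end{itemize}
Put $\gamma=2$ when working under (A) and $\gamma=1$ under (B), and define
\[
W_n(\xi):=\max_{0\le j\le n}w(z^j\xi).
\]

\begin{proposition}\label{prp:red}
Assume \textup{(A)} or \textup{(B)}. There are constants $c_0,n_0>0$ with
the following property. Suppose that for each large $N$ we can choose an
integer $n\ge n_0$ and numbers $\eps>0$ and $L\ge N^6$ such that
\[
W_n(\xi)\ge\eps\quad\text{for }\tfrac12\le|\xi|\le L,
\qquad\text{and}\qquad
\log L\le c_0\eps^2N/n^\gamma .
\]
Then an LCLT holds to scale $L^{-1/6}$.
\end{proposition}

The proof rests on a hitting estimate. We will use two bounds for a
binomial variable $S_i$ with $i$ trials and fixed success probability
$\alpha\in(0,1)$. Both follow from Stirling's formula. For integers $s$,
\begin{equation}\label{eq:binom}
\begin{aligned}
\Prob(S_i=s)&\le C/\sqrt{i+1}&&\text{for all }i\text{ and }s,\\
\Prob(S_i=s)&\ge c/\sqrt i&&\text{for large }i\text{ and }
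|s-\alpha i|\le2\sqrt i .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:hit}
Let $n$ be large, and suppose that $W_n\ge\eps$ on the circle $|\xi|=R$.
For each $\xi$ on this circle, with probability at least $c$ we have
$w(\Omega_k\xi)\ge\eps$ for some $0\le k\le Cn^\gamma$.
\end{lemma}

\begin{proof}
Under (B) we have $\Omega_k=z^{J_k}$, where $J_k$ is a random walk with
steps in $\{0,\pm1\}$ and positive drift. By the law of large numbers,
with probability at least $\frac12$ it reaches $n$ by time $Cn$. It has
then visited each of $0,1,\dots,n$, which suffices.

Under (A), call step $k$ \emph{marked} if $\omega_k\in\{\omega,\omega z\}$.
Condition on the times of the marked steps and on the values of all the
other steps. Just after the $i$th marked step, $\Omega_k\xi$ equals
$z^{S_i}\xi_i$. Here $\xi_i$ is a point of modulus $R$ determined by the
conditioning, and $S_i$ counts the occurrences of $\omega z$ so far. Thus
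$S_i$ is a sum of $i$ independent Bernoulli variables with a fixed
parameter $\alpha\in(0,1)$.

The hypothesis, applied at $z^{\lceil\alpha i\rceil}\xi_i$, provides an
integer $s_i\in[\alpha i,\alpha i+n+1]$ with $w(z^{s_i}\xi_i)\ge\eps$. Let
$X$ be the number of $i\in[n^2,2n^2]$ with $S_i=s_i$. By \eqref{eq:binom}
and independence of increments, the conditional moments of $X$ satisfy
\[
\Expec X\ge cn,\qquad
\Expec X^2\le2\,\Expec X\sum_{l=0}^{n^2}\max_s\Prob(S_l=s)\le Cn\,\Expec X .
\]
So $X>0$ with conditional probability at least
$(\Expec X)^2/\Expec X^2\ge c$. Finally, the time of the $(2n^2)$th marked
step is determined by the conditioning and has mean $O(n^2)$. It is
therefore at most $Cn^2$ with probability at least $\frac12$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:red}]
If $c_0$ is small, Lemmas~\ref{lem:swap} and~\ref{lem:hit} give
\[
|\varphi_N(\xi)|\le C\exp(-c\eps^2N/n^\gamma)\le CL^{-3}
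\qquad(\tfrac12\le|\xi|\le L).
\]
The integral of $|\varphi_N|$ over this annulus is at most
$C/L\le CN^{-6}$, and that of $\psi_N$ is at most $Ce^{-cN}$. Together
with Proposition~\ref{prp:low}, this shows that
\begin{equation}\label{eq:fourier}
\int_{|\xi|\le L}|\varphi_N-\psi_N|\diff\xi\le CN^{-3/2}.
\end{equation}
Now apply Lemma~\ref{lem:smooth}.
\end{proof}

\section{Random isometries with Diophantine rotations}

In this section $\theta$ is $m$-Diophantine and $z=e^{i\theta}$. Case (1)
of Theorem~\ref{thm:dio} implies (A), and case (2) implies (B). It remains
to bound $W_n$ from below.

We use two facts. First, $\theta/2\pi$ is irrational, so
$\operatorname{dist}(q\theta,2\pi\bbZ)\ge cq^{-m}$ for \emph{all} $q\ge1$.
By Dirichlet's theorem, for every integer $Q\ge1$ there is $1\le q\le Q$
with
\begin{equation}\label{eq:dirichlet}
cQ^{-m}\le|z^q-1|\le\operatorname{dist}(q\theta,2\pi\bbZ)\le2\pi/Q .
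\end{equation}
Second, let $p$ be an integer polynomial of degree less than $n$, and let
$\|p\|_{\ell^1}$ be the sum of the absolute values of its coefficients. If
$|p(z)\xi|\le\frac12$, then \eqref{eq:two} and the subadditivity of $w$
give
\begin{equation}\label{eq:test}
|\sin\theta|\,|p(z)\xi|\le w(p(z)\xi)+w(zp(z)\xi)
\le2\|p\|_{\ell^1}W_n(\xi).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:dio}}\label{sec:dio-pf}

\begin{lemma}\label{lem:dio}
If $Q$ is a large integer and $\frac12\le|\xi|\le\exp((\log Q)^2)$, then
$W_{Q^2}(\xi)\ge cQ^{-m-2}$.
\end{lemma}

\begin{proof}
Take $q$ from \eqref{eq:dirichlet}. Let $k\ge0$ be the least integer with
$|z^q-1|^k|\xi|\le\frac12$, and let $p(x)=(x^q-1)^k$. The upper bound in
\eqref{eq:dirichlet} gives $k\le2\log Q$, so $\deg p<Q^2$ and
$\|p\|_{\ell^1}=2^k\le Q^2$. The lower bound and the minimality of $k$
give $|p(z)\xi|\ge cQ^{-m}$. The lemma follows from \eqref{eq:test}.
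\end{proof}

Choose $Q=\lfloor N^{1/(4m+16)}\rfloor$, and set $n=Q^2$,
$\eps=cQ^{-m-2}$ and $L=\exp((\log Q)^2)$. Then
$\eps^2N/n^\gamma\ge cNQ^{-2m-8}\ge c\sqrt N$, while $\log L$ is comparable
to $(\log N)^2$. Proposition~\ref{prp:red} applies, and
Theorem~\ref{thm:dio} is proved.\qed

\subsection{Proof of Theorem~\ref{thm:fine}}\label{sec:fine}
The range of Lemma~\ref{lem:dio} is limited by the size of the binomial
coefficients. We now use a polynomial with coefficients $0,\pm1$ instead.
We need A.~A.~Markov's inequality \cite[Section 5.1]{BE}: a real
polynomial $P$ of degree at most $D$ satisfies
$\max_I|P'|\le2D^2|I|^{-1}\max_I|P|$ on every compact interval $I$ of
length $|I|>0$.

\begin{lemma}\label{lem:fine}
Let $K$ be a large integer and $n=\lceil K^{12m+16}\rceil$. If
$\frac12\le|\xi|\le e^K$, then $W_n(\xi)\ge cK^{-3}$.
\end{lemma}

\begin{proof}
Let $D=K^3$. As $A$ runs over the subsets of $\{1,\dots,D\}$, the vector
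$(\sum_{k\in A}k^{2i})_{0\le i<K}$ takes at most $D^{2K^2}<2^D$ values.
Subtracting two subsets with the same vector, we get a nonzero function
\[
F(s)=2\sum_{k=1}^Db_k\cos(ks),\qquad b_k\in\{0,\pm1\},
\]
whose derivatives of order less than $2K$ vanish at $0$. Since
$|F^{(2K)}|\le2D^{2K+1}$, Taylor's formula gives
$|F|\le2D/(2K)!<\frac12e^{-K}$ on $[0,1/D]$. On the other hand
$\max_{[0,\pi]}|F|>1$, by Parseval's identity.

Put $\delta=1/(2|\xi|)\in[\frac12e^{-K},1]$, and let $s_0\in(1/D,\pi]$ be
the first positive point at which $|F|=\delta$. Write $F(s)=P(\cos s)$
with $\deg P\le D$. Then $|P|\le\delta$ on $[\cos s_0,1]$, an interval of
length at least $1/(3D^2)$. Markov's inequality gives $|F'|\le6D^4\delta$
on $[0,s_0]$, and so
\[
\delta/2\le|F|\le\delta\qquad\text{on }[s_0-1/(12D^4),\,s_0].
\]

Apply \eqref{eq:dirichlet} with $Q=80D^4$. The multiples of $q\theta$ go
around the circle in steps shorter than the last interval, and they
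complete a turn within $CQ^m$ steps. Hence $j\theta$ lies in that interval
modulo $2\pi$ for some $1\le j\le CD^{4m+4}$. The polynomial
\[
p(x)=\sum_{k=1}^Db_k\bigl(x^{(D+k)j}+x^{(D-k)j}\bigr)
\]
has $\deg p\le2Dj<n$, $\|p\|_{\ell^1}\le2D$ and $|p(z)|=|F(j\theta)|$.
Thus $\frac14\le|p(z)\xi|\le\frac12$, and \eqref{eq:test} finishes the
proof.
\end{proof}

Choose $K=\lfloor N^{1/(24m+40)}\rfloor$, $\eps=cK^{-3}$ and $L=e^K$, with
$n$ as in the lemma. Then $\eps^2N/n^\gamma\ge cNK^{-24m-38}\ge cK^2$,
while $\log L=K$. Theorem~\ref{thm:fine} follows from
Proposition~\ref{prp:red}.\qed

\section{Random isometries with rational cosines}\label{sec:rat}

\begin{lemma}\label{lem:rat}
Let $z=e^{i\theta}$, where $2\cos\theta=b/a$ in lowest terms and $a\ge2$.
Put $\eps=|\sin\theta|/(4a)$. If $k\ge1$ and
$\frac12\le|\xi|\le2^{k-1}$, then $W_{2k+1}(\xi)\ge\eps$.
\end{lemma}

\begin{proof}
Suppose instead that for each $0\le j\le2k+1$ the number
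$y_j=\Rept(z^j\xi)$ is at distance less than $\eps$ from an integer $m_j$.
Since $a(y_{j-1}+y_{j+1})=by_j$, the integer $a(m_{j-1}+m_{j+1})-bm_j$ has
absolute value less than $(2a+|b|)\eps\le1$. Therefore
\[
a(m_{j-1}+m_{j+1})=bm_j\qquad(1\le j\le2k).
\]
As $a$ and $b$ are coprime, induction on $i$ shows that $a^i$ divides
$m_j$ whenever $i\le j\le2k+1-i$. In particular $a^k$ divides $m_k$ and
$m_{k+1}$. Both have absolute value at most $|\xi|+\eps<2^k\le a^k$, so
both vanish. Now \eqref{eq:two} gives
$|\sin\theta|\,|\xi|\le|y_k|+|y_{k+1}|<2\eps$, which contradicts
$|\xi|\ge\frac12$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:sym} and~\ref{thm:asym}]
In Theorem~\ref{thm:sym}, both $\omega(g)$ and its conjugate occur as
rotation parts, so (A) holds with $\theta=2\theta(g)$. The number
$2\cos\theta=(2\cos\theta(g))^2-2$ is rational and is not an integer. In
Theorem~\ref{thm:asym}, (B) holds after changing the sign of $\theta$ if
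necessary. So Lemma~\ref{lem:rat} is available in both cases.

Take its value of $\eps$, and let $k=\lfloor N^{1/(\gamma+1)}\rfloor$,
$n=2k+1$ and $L=e^{c_1k}$. Then $N/n^\gamma\ge k/9$. For a small constant
$c_1>0$ and large $N$, we therefore have $N^6\le L\le2^{k-1}$ and
$\log L\le c_0\eps^2N/n^\gamma$. Proposition~\ref{prp:red} gives an LCLT
to scale $\exp(-cN^{1/(\gamma+1)})$, with $\gamma=2$ and $\gamma=1$
respectively.
\end{proof}

\appendix
\section{From the Fourier bound to small balls}\label{sec:smooth}

\begin{lemma}\label{lem:smooth}
If $N\ge3$, $L\ge N^6$ and \eqref{eq:fourier} holds, then \eqref{eq:LCLT}
holds for all $x_0$ and all $r\ge L^{-1/6}$.
\end{lemma}

\begin{proof}
Fix a random vector $U$, independent of $Y_N$ and $Z$, with
$\Expec|U|<\infty$ and with characteristic function supported in the unit
disc. For example, its density can be $|\widehat\chi|^2$, where $\chi$ is
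smooth, supported in $B_{1/2}(0)$, and of $L^2$ norm one. Write
$G=\sigma\sqrt NZ$. By Fourier inversion and \eqref{eq:fourier}, the
densities of $Y_N+U/L$ and $G+U/L$ differ everywhere by at most
$CN^{-3/2}$.

Let $s=L^{-1/3}$. Then $s\le r/N$, and
\[
\eta:=\Prob(|U|/L>s)\le CL^{-2/3}=Cs^2\le CN^{-2}r^2 .
\]
With all balls centered at $x_0$, we get
\begin{align*}
\Prob(Y_N\in B_r)
&\le\Prob(Y_N+U/L\in B_{r+s})+\eta\\
&\le\Prob(G+U/L\in B_{r+s})+CN^{-3/2}r^2+\eta\\
&\le\Prob(G\in B_{r+2s})+CN^{-3/2}r^2+2\eta .
\end{align*}
In the same way,
$\Prob(Y_N\in B_r)\ge\Prob(G\in B_{r-2s})-CN^{-3/2}r^2-2\eta$. The density
of $G$ is at most $C/N$, so
$\Prob(G\in B_{r+2s}\setminus B_{r-2s})\le Crs/N\le CN^{-2}r^2$. This
proves \eqref{eq:LCLT}.
\end{proof}

\end{document}
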